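\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Sol}{\operatorname{Sol}}

\begin{document}

\title{The antipode of $\QSym$ on arbitrary double posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grinberg computed the antipode of the quasisymmetric function attached to a weighted double poset with a group action, assuming that the double poset is tertispecial. We remove this assumption. In general the antipode is a sum over the totally cyclic arc sets of a certain digraph, and Grinberg's formula is the term of the empty set. We then determine exactly when this term is the whole answer: the convex hull of each directed cycle must contain a weak and a strict cover in succession. This class is strictly larger than that of labelled posets. It is also characterized by positivity of all convex restrictions in the fundamental basis, and the positivity holds equivariantly. As an application, we obtain a common generalization of the antipode formula and Whitney's broken circuit theorem.

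\medskip
\textbf{Keywords:} antipodes, double posets, oriented posets, $P$-partitions, quasisymmetric functions, reciprocity.

\textbf{MSC2020 Mathematics Subject Classifications:} 05E05, 05E18, 06A07.
\end{abstract}

\section{Introduction}

A double poset $\EE$, in the sense of Malvenuto and Reutenauer \cite{MR11}, encodes a system of weak and strict inequalities. Its solutions are the $\EE$-partitions. Grinberg \cite[Theorem 4.7]{Gri} found the antipode of the generating function for the orbits of $\EE$-partitions under a finite group. This unified theorems of Malvenuto and Reutenauer \cite{MR98} and of Jochemko \cite{Joch}. White \cite{Wh21} later refined the formula to class functions and proved equivariant positivity in the fundamental basis. Both authors assume that $\EE$ is \emph{tertispecial}, in which case the inequalities are those of a labelled poset.

Here we treat all double posets. Theorem~\ref{thm.all} gives the antipode for every double poset, weight and group. Theorem~\ref{thm.class} gives a necessary and sufficient condition for a one-term formula like Grinberg's to hold. It extends the theorems of Grinberg and White to a larger class, and shows that no choice of dual double poset extends the one-term formula any further. It also solves the hereditary version of a positivity problem of Lam and Pylyavskyy \cite[Problem 7.3]{LP}. Finally, Theorem~\ref{thm.nbc} gives a common generalization of the kind asked for in \cite[Question 9.1]{Gri}.

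\section{Quasisymmetric functions}

Let $\PP=\{1,2,3,\ldots\}$ and $[n]=\{1,\ldots,n\}$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise. We work with the Hopf algebra $\QSym$ of quasisymmetric functions over $\mathbb Z$. Our identities then hold over every commutative ring.

The monomial basis consists of the series $M_\alpha=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}$, where $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ is a composition. The antipode $S$ is an involutive ring automorphism. By \cite[Proposition 3.4]{Ehr}, it satisfies
\begin{equation}\label{eq.SM}
S(M_\alpha)=(-1)^\ell\sum_{i_1\ge\cdots\ge i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}.
\end{equation}

In a fixed degree $n\ge1$, we identify a composition with its set $K\subseteq[n-1]$ of proper partial sums. The fundamental basis is given by $F_K=\sum_{K'\supseteq K}M_{K'}$. If $\sum_K f_KM_K=\sum_K h_KF_K$, then
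\begin{equation}\label{eq.h}
h_K=\sum_{K'\subseteq K}(-1)^{|K\setminus K'|}f_{K'}.
\end{equation}
The function is \emph{$F$-positive} if all $h_K$ are nonnegative.

If $g$ permutes a finite set $X$, we write $c_g(X)$ for the number of its cycles. The sign of this permutation is $(-1)^{|X|-c_g(X)}$. The $g$-stable subsets are the unions of cycles, so
\begin{equation}\label{eq.binom}
\sum_{T\subseteq X,\ gT=T}(-1)^{c_g(T)}=[X=\varnothing].
\end{equation}

Let $E$ be a finite set and $w:E\to\PP$ a \emph{weight}. For $\pi:E\to\PP$, set $\xx_{\pi,w}=\prod_{e\in E}x_{\pi(e)}^{w(e)}$. For a set $\Pi$ of such maps and a permutation $g$ of $E$, set
\[
\Gamma_g(\Pi,w)=\sum_{\pi\in\Pi,\ \pi\circ g=\pi}\xx_{\pi,w}.
\]
We omit $g$ when it is the identity, and $w$ when it is constantly $1$. Every set $\Pi$ below is defined by comparisons between values of $\pi$, so these series lie in $\QSym$.

\section{Double posets}

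\begin{definition}
A \emph{double poset} is a triple $\EE=(E,<_1,<_2)$, where $<_1$ and $<_2$ are strict partial orders on a finite set $E$. Order-theoretic words (ideal, interval, increasing, and so on) always refer to $<_1$, and $a\lessdot b$ means that $b$ covers $a$.
\begin{itemize}
\item[(a)] An \emph{inversion} is a pair $(a,b)$ with $a<_1b$ and $b<_2a$. It is \emph{minimal} if the interval $[a,b]$ contains no other inversion.
\item[(b)] A cover $a\lessdot b$ is \emph{strict} if it is an inversion, and \emph{weak} otherwise.
\item[(c)] An \emph{$\EE$-partition} is a weakly increasing map $\pi:E\to\PP$ with $\pi(a)<\pi(b)$ for all inversions $(a,b)$. We denote the set of these maps by $\Par\EE$, and write $\Gamma_g(\EE,w)=\Gamma_g(\Par\EE,w)$.
\item[(d)] $\EE$ is \emph{tertispecial} if the two ends of each cover are $<_2$-comparable.
\item[(e)] A subset $B\subseteq E$ is \emph{convex} if it contains $[a,b]$ whenever it contains $a$ and $b$. We write $\EE|_B$ for the restriction of both orders to $B$. The \emph{hull} of a subset is the smallest convex set containing it.
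\end{itemize}
\end{definition}

\begin{definition}
The digraph $D(\EE)$ has vertex set $E$. It has a \emph{weak arc} $a\to b$ for each weak cover $a\lessdot b$, and a \emph{strict arc} $b\to a$ for each minimal inversion $(a,b)$. Let $W$ and $R$ be the sets of weak and strict arcs. A \emph{cycle} of a digraph always means a simple directed cycle.
\end{definition}

Every strict cover is a minimal inversion, and the interval of any inversion contains a minimal one. Hence $\pi$ is an $\EE$-partition if and only if
\begin{equation}\label{eq.sol}
\pi(u)\le\pi(v)\ \text{ for }(u\to v)\in W,\qquad
\pi(u)>\pi(v)\ \text{ for }(u\to v)\in R.
\end{equation}

\begin{definition}
\begin{itemize}
\item[(a)] A \emph{bend} is a chain $x\lessdot y\lessdot z$ in which one cover is weak and the other is strict, in either order.
\item[(b)] $\EE$ is \emph{quasispecial} if the hull of every cycle of $D(\EE)$ contains a bend.
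\item[(c)] The \emph{dual} of $\EE$ is $\EE^\vee=(E,>_1,\prec)$, where $\prec$ is the transitive closure of the set of weak covers. Thus an $\EE^\vee$-partition is a weakly decreasing map with $\pi(a)>\pi(b)$ for each weak cover $a\lessdot b$.
\end{itemize}
\end{definition}

A nonempty convex set $B$ is a difference $J\setminus I$ of ideals: take for $J$ the ideal generated by $B$. So there is a weakly increasing map having $B$ as one fiber and singletons as its other nonempty fibers. There is a weakly decreasing one as well. We say that such maps \emph{collapse} $B$.

\begin{proposition}\label{prop.basic}
Let $\EE$ be a double poset.
\begin{itemize}
\item[(a)] If $\EE$ is tertispecial, then $D(\EE)$ is acyclic, so $\EE$ is quasispecial. Moreover, $\Par\EE^\vee=\Par(E,>_1,<_2)$.
\item[(b)] If $\EE$ is quasispecial, then every minimal inversion is a cover.
\item[(c)] If $B$ is convex, then $D(\EE|_B)$ is the subdigraph of $D(\EE)$ induced on $B$. If $\EE$ is quasispecial, then so is $\EE|_B$.
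\item[(d)] The set $\Par\EE$ determines $<_1$ and $D(\EE)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Every arc $u\to v$ satisfies $u<_2v$, so there is no cycle. An $(E,>_1,<_2)$-partition is a weakly decreasing map with $\pi(a)>\pi(b)$ whenever $a<_1b$ and $a<_2b$. All weak covers are such pairs. Conversely, a saturated chain joining such a pair cannot consist of strict covers only.

(b) If a minimal inversion $(a,b)$ is not a cover, then all covers in $[a,b]$ are weak. A saturated chain from $a$ to $b$ and the arc $b\to a$ form a cycle. Its hull $[a,b]$ has no bend.

(c) Restriction to a convex set does not change the intervals between its elements.

(d) The injective $\EE$-partitions determine the linear extensions of $<_1$, and hence $<_1$. Using a map that collapses $[a,b]$, we see that $[a,b]$ contains an inversion if and only if no $\EE$-partition has $\pi(a)=\pi(b)$. The minimal inversions correspond to the minimal intervals with this property.
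\end{proof}

\begin{example}\label{ex.oriented}
McNamara \cite{McN} defines an \emph{oriented poset} to be a poset whose covers have been declared weak or strict arbitrarily. It becomes a double poset if we let $<_2$ be the transitive closure of the reversed strict covers. The minimal inversions are then the strict covers, and $D(\EE)$ is the reverse of McNamara's digraph. He notes that this digraph is acyclic exactly when the oriented poset comes from a labelled poset.
\end{example}

\begin{example}\label{ex.theta}
Take the poset with a least element $a$, a greatest element $b$, and $r\ge1$ incomparable elements between them. It has $4^r$ orientations. There is a cycle exactly when one maximal chain is entirely weak and another is entirely strict, and the hull of any cycle is the whole poset. So $2\cdot3^r-2^r$ orientations are acyclic, while $4^r-2^r+2$ are quasispecial.

By Proposition~\ref{prop.basic}, only the acyclic ones can have the same partitions as a tertispecial double poset. As $r\to\infty$, their proportion tends to $0$, whereas the proportion of quasispecial ones tends to $1$.
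\end{example}

\section{The antipode theorems}

Suppose that a finite group $G$ acts on $E$ and preserves $<_1$, $<_2$ and $w$. We then say that $G$ \emph{acts on} $(\EE,w)$. It acts on maps by $g\pi=\pi\circ g^{-1}$.

Following \cite{Gri}, let $\Gamma(\EE,w,G)$ be the sum of $\xx_{\pi,w}$ over representatives $\pi$ of the $G$-orbits on $\Par\EE$. Let $\Gamma^+(\EE,w,G)$ be the subsum over those $\pi$ whose stabilizer acts on $E$ by even permutations. The main theorem of \cite{Gri} states that
\begin{equation}\label{eq.grinberg}
S(\Gamma(\EE,w,G))=(-1)^{|E|}\,\Gamma^+((E,>_1,<_2),w,G)
\end{equation}
if $\EE$ is tertispecial. The general formula needs one more definition.

\begin{definition}\label{def.cyclic}
A set $A\subseteq W\sqcup R$ is \emph{totally cyclic} if each of its arcs lies on a cycle made of arcs of $A$. Let $E/A$ be the set of connected components of $(E,A)$, and put
\[
X_A=(E/A)\sqcup(A\cap R).
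\]
Let $\Pi_A$ be the set of maps $\pi:E\to\PP$ that satisfy
\[
\begin{array}{ll}
\pi(u)=\pi(v)&\text{for }(u\to v)\in A,\\
\pi(u)>\pi(v)&\text{for }(u\to v)\in W\setminus A,\\
\pi(u)\le\pi(v)&\text{for }(u\to v)\in R\setminus A.
\end{array}
\]
A \emph{cyclic pair} is a pair $(A,\pi)$ with $A$ totally cyclic and $\pi\in\Pi_A$. If $G$ acts on $(\EE,w)$, we call $(A,\pi)$ \emph{coeven} when its stabilizer in $G$ acts on $X_A$ by even permutations. This depends only on the orbit of $(A,\pi)$.
\end{definition}

\begin{theorem}\label{thm.all}
Let $\EE$ be any double poset, and let $w:E\to\PP$.
\begin{itemize}
\item[(a)] For every automorphism $g$ of $\EE$,
\[
S(\Gamma_g(\EE,w))=\sum_{\substack{A\text{ totally cyclic}\\ gA=A}}(-1)^{c_g(X_A)}\,\Gamma_g(\Pi_A,w).
\]
\item[(b)] For every finite group $G$ acting on $(\EE,w)$,
\[
S(\Gamma(\EE,w,G))=\sum_{(A,\pi)}(-1)^{|X_A|}\,\xx_{\pi,w},
\]
where the sum runs over representatives of the $G$-orbits of coeven cyclic pairs.
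\end{itemize}
\end{theorem}

We have $X_\varnothing=E$ and $\Pi_\varnothing=\Par\EE^\vee$. If $\EE$ is tertispecial, then by Proposition~\ref{prop.basic}(a) only $A=\varnothing$ occurs, and part (b) becomes \eqref{eq.grinberg}. The other terms can also vanish when $D(\EE)$ has cycles. The next theorem says exactly when they do.

\begin{theorem}\label{thm.class}
For a double poset $\EE$, the following are equivalent.
\begin{itemize}
\item[(i)] $\EE$ is quasispecial.
\item[(ii)] For every weight $w$ and every automorphism $g$ of $\EE$,
\[
S(\Gamma_g(\EE,w))=(-1)^{c_g(E)}\,\Gamma_g(\EE^\vee,w).
\]
\item[(iii)] For every weight $w$ and every finite group $G$ acting on $(\EE,w)$,
\[
S(\Gamma(\EE,w,G))=(-1)^{|E|}\,\Gamma^+(\EE^\vee,w,G).
\]
\item[(iv)] For every weight $w$, there are a double poset $\FF$ and a weight $w'$ on it such that $S(\Gamma(\EE,w))=\pm\Gamma(\FF,w')$.
\item[(v)] For every nonempty convex $B\subseteq E$ and every finite group $G$ acting on $\EE|_B$, each coefficient of $\Gamma_g(\EE|_B)$ in the fundamental basis is, as a function of $g\in G$, the character of a (possibly zero) representation.
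\item[(vi)] For every nonempty convex $B\subseteq E$, the function $\Gamma(\EE|_B)$ is $F$-positive.
\end{itemize}
\end{theorem}

Let us compare this with earlier work. For tertispecial $\EE$, statement (iii) is Grinberg's theorem. In that case, (ii) with $w=1$ and (v) are theorems of White \cite{Wh21}, and (ii) is implicit in Grinberg's proof. For some other double posets, White \cite{Wh22} proves (v) for the coefficients of those $F_K$ with $|K|$ small.

Grinberg gives a converse in \cite[Remark 4.9]{Gri}: the identity \eqref{eq.grinberg} forces $\EE$ to be tertispecial. That converse concerns the particular dual $(E,>_1,<_2)$, whereas (iv) allows any dual. For general polyhedral cones with some facets removed, Stanley \cite[\S 8]{St74} and Miller and Reiner \cite{MiRe} give topological sufficient conditions for reciprocity. Condition (i) is a combinatorial criterion for order cones, and it is also necessary.

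Lam and Pylyavskyy \cite[Problem 7.3]{LP} ask which oriented posets have an $F$-positive generating function. McNamara \cite[Theorem 5.7]{McN} had settled the case of cylindric skew shapes. The equivalence of (i) and (vi) gives the answer when positivity is required of all convex subposets. We do not settle the problem for $\Gamma(\EE)$ alone.

\begin{example}
\begin{itemize}
\item[(a)] Let $\EE$ be a chain $a\lessdot b\lessdot c$ whose only inversion is $(a,c)$. Then $D(\EE)$ is a $3$-cycle with one strict arc. Theorem~\ref{thm.all} gives $S(\Gamma(\EE))=-M_{111}+M_3$.
\item[(b)] Let $\EE$ be a crown with $2k\ge4$ elements whose covers are alternately weak and strict. Then $D(\EE)$ is a single cycle, and
\[
S(\Gamma(\EE))=\Gamma(\EE^\vee)+(-1)^{k+1}M_{(2k)}.
\]
\item[(c)] In Example~\ref{ex.theta}, take $r=3$. Let one maximal chain be weak, one be strict, and one be weak below and strict above. This $\EE$ has a cycle but is quasispecial, and
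\[
\Gamma(\EE)=F_{122}+F_{131}+F_{212}+2F_{221}+F_{311}=\Gamma(\EE^\vee)=-S(\Gamma(\EE)).
\]
McNamara \cite[Remark 5.9]{McN} already observed that an oriented poset with a cycle can be $F$-positive, and we claim no novelty for the positivity of this small instance.
\end{itemize}
\end{example}

Outside the quasispecial class, signs and multiplicities cannot be avoided. Indeed, the next result shows that the coefficient of a constant map can be any integer.

\begin{proposition}\label{prop.univ}
Let $\Delta$ be a simplicial complex with nonempty finite vertex set $V$ and set of facets $\mathcal F$. Put $E=V\sqcup\mathcal F$ and $n=|E|$. Let $v<_1\Phi$ for all $v\in V$ and $\Phi\in\mathcal F$, and let $\Phi<_2v$ when $v\notin\Phi$. Then the coefficient of $M_{(n)}$ in $(-1)^nS(\Gamma(\EE))$ is $\sum_{\tau\in\Delta}(-1)^{|\tau|}$, the negative of the reduced Euler characteristic of $\Delta$.
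\end{proposition}

\section{Lemmas: convolutions and convex subsets}

The first two lemmas are known in substance; see \cite{Ehr,ABS} for the first, and \cite{St74,Joch,Gri} for the second. We prove them in the form that we need.

Fix $w:E\to\PP$. Let $\mathcal L$ be a family of subsets of $E$ that contains $\varnothing$ and $E$, ordered by inclusion. Let $\phi$ be an element of its incidence algebra with $\phi(I,I)=1$ for all $I$. Write $\pi_{\le i}=\{e:\pi(e)\le i\}$, and similarly $\pi_{\ge i}$. Set
\begin{align*}
\Psi^\uparrow(\phi)&=\sum_{\pi:\text{ all }\pi_{\le i}\in\mathcal L}\xx_{\pi,w}\prod_{i\ge1}\phi(\pi_{\le i-1},\pi_{\le i}),\\
\Psi^\downarrow(\phi)&=\sum_{\pi:\text{ all }\pi_{\ge i}\in\mathcal L}\xx_{\pi,w}\prod_{i\ge1}\phi(\pi_{\ge i+1},\pi_{\ge i}).
\end{align*}

\begin{lemma}\label{lem.inverse}
We have $S(\Psi^\uparrow(\phi))=\Psi^\downarrow(\phi^{-1})$.
\end{lemma}

\begin{proof}
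Expanding a geometric series gives
\begin{equation}\label{eq.chains}
\phi^{-1}(I,J)=\sum_{I=I_0\subsetneq\cdots\subsetneq I_k=J}(-1)^k\prod_{j=1}^k\phi(I_{j-1},I_j).
\end{equation}
The series $\Psi^\uparrow(\phi)$ is the sum of $M_\alpha\prod_j\phi(I_{j-1},I_j)$ over all chains $\varnothing=I_0\subsetneq\cdots\subsetneq I_k=E$ in $\mathcal L$, where $\alpha_j$ is the total weight of $I_j\setminus I_{j-1}$. By \eqref{eq.SM}, its antipode is a sum over such chains together with sequences $i_1\ge\cdots\ge i_k$.

Each term defines a map $\pi$, with value $i_j$ on $I_j\setminus I_{j-1}$. The terms that give a fixed $\pi$ correspond to the chains passing through all the sets $\pi_{\ge i}$. By \eqref{eq.chains}, their coefficients add up to $\prod_i\phi^{-1}(\pi_{\ge i+1},\pi_{\ge i})$.
\end{proof}

Let $(E,H)$ be a finite loopless digraph, with parallel arcs allowed. Let $H^\circ$ be the set of its arcs that lie on cycles, so that $E/H^\circ$ is the set of strong components. Let $\Inc H$ be the set of maps $E\to\PP$ that weakly increase along every arc. Let $\Dec H$ be the set of maps that are constant along the arcs of $H^\circ$ and strictly decrease along all other arcs.

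\begin{lemma}\label{lem.closed}
If $g$ is an automorphism of $(E,H)$, then
\[
S(\Gamma_g(\Inc H,w))=(-1)^{c_g(E/H^\circ)}\,\Gamma_g(\Dec H,w).
\]
\end{lemma}

\begin{proof}
Reachability is a $g$-invariant partial order on $E/H^\circ$. Since $g$ has finite order, no component $C$ satisfies $C<g^kC$. So the $g$-orbits of components are antichains, and they form a quotient poset $X$. The arcs outside $H^\circ$ join distinct elements of $X$ and generate its order. Hence the $g$-fixed maps in $\Inc H$ are the pullbacks of the weakly increasing maps on $X$, and those in $\Dec H$ are the pullbacks of the strictly decreasing maps on $X$.

Give each element of $X$ the total weight of the elements of $E$ that map to it. Apply Lemma~\ref{lem.inverse} to the lattice of ideals of $X$, with $\phi=1$ on all intervals. The M\"obius function $\phi^{-1}(I,J)$ is $(-1)^{|J\setminus I|}$ if $J\setminus I$ is an antichain, and is $0$ otherwise. Since $|X|=c_g(E/H^\circ)$, the claim follows.
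\end{proof}

Now let $g$ be an automorphism of a double poset $\EE$, and let $\mathcal L$ be the family of $g$-stable ideals. The differences $J\setminus I$, for $I\subseteq J$ in $\mathcal L$, are the $g$-stable convex sets. The incidence functions that depend only on $J\setminus I$ form a subalgebra, with product
\[
(\phi*\psi)(B)=\sum_{I\text{ a $g$-stable ideal of }B}\phi(I)\,\psi(B\setminus I).
\]
In this subalgebra, define
\begin{align*}
\zeta_g(B)&=[B\text{ contains no inversion}],\\
\sigma_g(B)&=(-1)^{c_g(B)}\,[B\text{ contains no weak cover}],
\end{align*}
and let $\nu_g=\zeta_g^{-1}$. By \eqref{eq.chains}, the number $\nu_g(B)$ depends only on $\EE|_B$ and the action of $g$ on $B$. We again omit $g$ when it is the identity. Since $\Gamma_g(\EE,w)=\Psi^\uparrow(\zeta_g)$, Lemma~\ref{lem.inverse} gives
\begin{equation}\label{eq.fibers}
S(\Gamma_g(\EE,w))=\sum_{\substack{\pi\text{ weakly decreasing}\\ \pi\circ g=\pi}}\xx_{\pi,w}\prod_{i\ge1}\nu_g(\pi^{-1}(i)).
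\end{equation}

We want to know when $\nu_g=\sigma_g$. For a convex set $B$, let $Z(B)$ be the set of ideals $I$ of $B$ such that $I$ contains no weak cover and $B\setminus I$ contains no inversion. If $B$ is $g$-stable, then
\begin{equation}\label{eq.Z}
(\sigma_g*\zeta_g)(B)=\sum_{I\in Z(B),\ gI=I}(-1)^{c_g(I)}.
\end{equation}
Let $N(B)$ be the set of vertices of $D(\EE|_B)$ that have no incoming arc.

\begin{lemma}\label{lem.boolean}
Assume that every minimal inversion of $\EE$ is a cover. Let $B$ be convex with $Z(B)\ne\varnothing$. Then there is an ideal $L$ of $B$, disjoint from $N(B)$, such that
\[
Z(B)=\{L\cup T: T\subseteq N(B)\}.
\]
\end{lemma}

\begin{proof}
We work inside $B$. Let $L$ be the ideal generated by the lower ends of the strict covers. Let $U$ be the filter generated by the upper ends of the weak covers. By assumption, a convex set contains an inversion if and only if it contains a strict cover. So an ideal $I$ lies in $Z(B)$ if and only if $L\subseteq I\subseteq B\setminus U$. In particular, $L\cap U=\varnothing$.

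The set $N=B\setminus(L\cup U)$ is convex and contains no cover, so it is an antichain. Since $L$ and $L\cup N$ are ideals, so is $L\cup T$ for each $T\subseteq N$.

It remains to show that $N=N(B)$. A vertex has an incoming arc exactly when it is the lower end of a strict cover or the upper end of a weak cover. All such vertices lie in $L\cup U$. Conversely, let $x\in L$. If $x$ is maximal in $L$, it is the lower end of a strict cover by definition. Otherwise $x\lessdot y$ for some $y\in L$, and this cover is strict because $y\notin U$. Symmetrically, every element of $U$ is the upper end of a weak cover.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem.key}
\begin{itemize}
\item[(a)] If $\EE$ is quasispecial, then $N(B)\ne\varnothing$ for every nonempty convex set $B$ with $Z(B)\ne\varnothing$.
\item[(b)] If $\EE$ is quasispecial, then $\nu_g=\sigma_g$ for every automorphism $g$.
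\item[(c)] If $\EE$ is not quasispecial, then $\nu\ne\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem.boolean} applies, by Proposition~\ref{prop.basic}(b). Together with \eqref{eq.Z}, it shows that a nonempty convex set $B$ is a counterexample if and only if $(\sigma*\zeta)(B)\ne0$.

Let $B$ be a minimal counterexample, and put $\rho=\sigma-\nu$. Then $\rho*\zeta$ vanishes on all proper convex subsets of $B$. By induction on size, so does $\rho$. Hence $(\zeta*\rho)(B)=\rho(B)=(\rho*\zeta)(B)$. Since $\nu$ is a two-sided inverse of $\zeta$, we obtain
\[
(\zeta*\sigma)(B)=(\sigma*\zeta)(B)\ne0.
\]
So $B$ has an ideal $I'$ that contains no strict cover and whose complement in $B$ contains no weak cover. It also has an ideal $I\in Z(B)$.

Suppose that $x\lessdot y\lessdot z$ is a bend in $B$. If the lower cover is weak, then it forces $y\notin I$, while the upper cover forces $y\in I$. If the lower cover is strict, we get the same contradiction with $I'$. Thus $B$ has no bend. But $N(B)=\varnothing$, so $D(\EE|_B)$ has a cycle. The hull of this cycle lies in $B$, which contradicts the assumption on $\EE$.

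(b) Let $B$ be nonempty, convex and $g$-stable. If $Z(B)$ is empty, then \eqref{eq.Z} is $0$. Otherwise, the least member $L$ of $Z(B)$ and the set $N(B)$ are $g$-stable. By Lemma~\ref{lem.boolean} and \eqref{eq.binom}, the sum \eqref{eq.Z} equals $(-1)^{c_g(L)}[N(B)=\varnothing]$. This is $0$ by (a). So $\sigma_g$ is the inverse of $\zeta_g$.

(c) By \eqref{eq.Z}, it suffices to find a nonempty convex $B$ with $|Z(B)|=1$.

Suppose first that some minimal inversion $(a,b)$ is not a cover, and take $B=[a,b]$. All covers in $B$ are weak, so the only ideals without a weak cover are $\varnothing$ and $\{a\}$. Exactly one of these, namely $\{a\}$, lies in $Z(B)$.

Now suppose that all minimal inversions are covers. Let $B$ be the hull of a cycle, chosen so that it has no bend. Let $L$ be the ideal of $B$ generated by the lower ends of the strict covers in $B$. A weak cover in $L$ would begin a saturated chain in $B$ ending in a strict cover, and this chain would contain a bend. Hence $L\in Z(B)$.

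Each vertex of the cycle has an incoming arc in $D(\EE|_B)$. Any other $y\in B$ lies strictly between two vertices of the cycle, so $x\lessdot y\lessdot z$ for some $x,z\in B$. These two covers have the same type, so $x\to y$ or $z\to y$ is an arc. Thus $N(B)=\varnothing$, and Lemma~\ref{lem.boolean} gives $|Z(B)|=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm.all}}

Definition~\ref{def.cyclic} makes sense for any finite loopless digraph whose arcs are divided into two classes $W$ and $R$. Parallel arcs are allowed. Let $\Sol(W,R)$ be the set of maps satisfying \eqref{eq.sol}. We use inclusion--exclusion over arcs, as Awan and Bernardi \cite{AB} do for their digraph polynomial, whose evaluations also involve totally cyclic digraphs.

\begin{proposition}\label{prop.digraph}
If $g$ is an automorphism of such a digraph that preserves $W$ and $R$, then
\[
S(\Gamma_g(\Sol(W,R),w))=\sum_{\substack{A\text{ totally cyclic}\\ gA=A}}(-1)^{c_g(X_A)}\,\Gamma_g(\Pi_A,w).
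\]
\end{proposition}

\begin{proof}
All maps in this proof are $g$-fixed, and all arc sets are $g$-stable. Given $\pi$, apply \eqref{eq.binom} to the set of arcs of $R$ along which $\pi$ weakly increases. This gives
\[
[\pi\in\Sol(W,R)]=\sum_{T\subseteq R}(-1)^{c_g(T)}\,[\pi\in\Inc(W\cup T)].
\]
By Lemma~\ref{lem.closed}, the antipode in question is $\sum_\pi\kappa(\pi)\,\xx_{\pi,w}$, where
\[
\kappa(\pi)=\sum_{\substack{T\subseteq R\\ \pi\in\Dec(W\cup T)}}(-1)^{c_g(T)+c_g(E/(W\cup T)^\circ)}.
\]

Fix $\pi$. Call an arc $u\to v$ \emph{rising}, \emph{level} or \emph{falling} according as $\pi(v)-\pi(u)$ is positive, zero or negative. If an arc set $H$ has no rising arc, then every cycle of $H$ is level. So $\pi\in\Dec H$ if and only if $H$ has no rising arc and its set of level arcs is totally cyclic. In that case, its set of level arcs is $H^\circ$. We distinguish three cases.

\emph{Case 1: some weak arc is rising.} Then $\kappa(\pi)=0$, and $\pi$ lies in no $\Pi_A$.

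\emph{Case 2: no weak arc is rising, but some strict arc is falling.} Write each contributing $T$ as $T_0\sqcup T_1$, with $T_0$ level and $T_1$ falling. Neither the condition $\pi\in\Dec(W\cup T)$ nor the set $(W\cup T)^\circ$ depends on $T_1$. Summing over $T_1$ gives $\kappa(\pi)=0$, by \eqref{eq.binom}. Again $\pi$ lies in no $\Pi_A$.

\emph{Case 3: no weak arc is rising and no strict arc is falling.} Then every contributing $T$ is level. The map $T\mapsto A=(W\cup T)^\circ$ is a bijection from the contributing sets $T$ to the totally cyclic sets of level arcs that contain all level weak arcs. Its inverse is $A\mapsto A\cap R$. These sets $A$ are exactly the totally cyclic sets with $\pi\in\Pi_A$, and the sign of the term is $(-1)^{c_g(X_A)}$.

In each case, $\kappa(\pi)$ is the sum of $(-1)^{c_g(X_A)}$ over the totally cyclic $A$ with $\pi\in\Pi_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.all}]
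Part (a) is Proposition~\ref{prop.digraph} applied to $D(\EE)$. For (b), we compute over $\mathbb Q$. Burnside's lemma, applied to each monomial, gives
\[
\Gamma(\EE,w,G)=\frac1{|G|}\sum_{g\in G}\Gamma_g(\EE,w).
\]
Let $G_{A,\pi}$ be the stabilizer of a cyclic pair $(A,\pi)$. By (a),
\[
S(\Gamma(\EE,w,G))=\sum_{\text{cyclic pairs }(A,\pi)}(-1)^{|X_A|}\,\xx_{\pi,w}\cdot\frac1{|G|}\sum_{g\in G_{A,\pi}}\operatorname{sign}_{X_A}(g).
\]
The sign is a homomorphism on $G_{A,\pi}$. So the inner sum is $|G_{A,\pi}|$ if the pair is coeven, and $0$ otherwise. The orbit of the pair has $|G|/|G_{A,\pi}|$ elements, so each coeven orbit is counted once.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.univ}]
Let $H$ be the set of all arcs $v\to\Phi$ with $v\in V$ and $\Phi\in\mathcal F$. Then $\Par\EE=\Sol(H,R)$, so
\[
\Gamma(\EE)=\sum_{T\subseteq R}(-1)^{|T|}\,\Gamma(\Inc(H\cup T)).
\]
Since $H$ is connected, Lemma~\ref{lem.closed} shows that the coefficient of $x_1^n$ in $S(\Gamma(\Inc(H\cup T)))$ is $-1$ if $H\cup T$ is strongly connected, and $0$ otherwise. Strong connectivity requires that $T$ touch every vertex. This also suffices, since it gives a walk $\Phi\to v'\to\Phi'\to v$ from any $\Phi$ to any $v$.

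By inclusion--exclusion over vertices, the coefficient of $x_1^n$ in $(-1)^nS(\Gamma(\EE))$ is therefore
\[
-\sum_{U\subseteq E}(-1)^{|U|}\,[U\text{ contains no inversion}].
\]
A set $U=\tau\sqcup\mathcal F'$ contains no inversion if and only if all facets in $\mathcal F'$ contain $\tau$. Summing over $\mathcal F'$ leaves $-\sum_{\tau\subseteq V,\ \tau\notin\Delta}(-1)^{|\tau|}=\sum_{\tau\in\Delta}(-1)^{|\tau|}$.
\end{proof}

\section{Proof of Theorem~\ref{thm.class}}

We need one lemma for the necessity of (i), and one for positivity.

\begin{lemma}\label{lem.bad}
If $\EE$ is not quasispecial, then it has a convex subset $B$ such that:
\begin{itemize}
\item $\nu(B)\ne0$;
\item $\nu=\sigma$ on all proper convex subsets of $B$;
\item $B$ contains two weak covers with different lower ends.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.key}(c), there is a minimal convex set $B$ with $\nu(B)\ne\sigma(B)$. By Lemma~\ref{lem.key}(b), the double poset $\EE|_B$ is not quasispecial, so $D(\EE|_B)$ has a cycle.

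Strict arcs go downwards, so the cycle has a weak arc $x\to y$. If it had no other, the rest of the cycle would be a descending path of strict arcs from $y$ to $x$. As $x\lessdot y$, this path would be a single arc, and the cover would be strict. So the cycle has two weak arcs, and their tails differ. In particular $\sigma(B)=0$, whence $\nu(B)\ne0$.
\end{proof}

Let $B$ be a convex set of size $n\ge1$. Call a chain $\varnothing=I_0\subsetneq\cdots\subsetneq I_k=B$ of ideals of $B$ \emph{admissible} if no $I_j\setminus I_{j-1}$ contains an inversion. Its \emph{type} is the set $\{|I_1|,\ldots,|I_{k-1}|\}\subseteq[n-1]$. The coefficient of $M_K$ in $\Gamma_g(\EE|_B)$ is the number of $g$-fixed admissible chains of type $K$.

Let $C_K(B)$ be the chain complex over $\CC$ whose basis in degree $k$ consists of the admissible chains with $k$ steps and type contained in $K$. The differential is the sum, over $1\le j\le k-1$, of $(-1)^j$ times the chain with $I_j$ omitted. Inadmissible chains are read as $0$.

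\begin{lemma}\label{lem.homology}
If $\EE$ is quasispecial, then the homology of $C_K(B)$ is concentrated in degree $|K|+1$.
\end{lemma}

The proof uses two standard methods. One is the comparison of a Koszul resolution with the bar resolution \cite{Pri}; see \cite{Polo} for its use with incidence algebras. The other is rank selection \cite{St82,Wh22}. The new input is Lemma~\ref{lem.key}(a).

\begin{proof}
\emph{Step 1: the case $K=[n-1]$.} All ideals in this step are ideals of $B$. Let $\mathcal A$ be the $\CC$-algebra with a basis element $\langle I,J\rangle$ for each pair of ideals $I\subseteq J$ such that $J\setminus I$ contains no inversion. The product is
\[
\langle I,J\rangle\langle J',Y\rangle=[J=J']\,\langle I,Y\rangle,
\]
where $\langle I,Y\rangle$ is $0$ if $Y\setminus I$ contains an inversion. This is a quotient of the incidence algebra of the lattice of ideals.

Put $e_I=\langle I,I\rangle$. These idempotents span a semisimple subalgebra $\mathcal A_0$. The other basis elements span an ideal $\mathcal A_+$ of $\mathcal A$. Let $\CC_I$ be the one-dimensional module, left or right, on which $e_I$ acts as $1$ and all other basis elements act as $0$.

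The reduced bar resolution over $\mathcal A_0$ computes $\operatorname{Tor}^{\mathcal A}_k(\CC_\varnothing,\CC_B)$ as the homology of the complex with terms $e_\varnothing\,\mathcal A_+^{\otimes_{\mathcal A_0}k}\,e_B$. This complex is $C_{[n-1]}(B)$. So we must show that this Tor group vanishes for $k\ne n$.

We construct a second resolution of the right module $\CC_\varnothing$. For $J\subseteq B$, let $\det J$ be the line in the exterior algebra $\bigwedge\CC^B$ spanned by the wedge of the elements of $J$. Let $\iota_x$ be contraction with the coordinate of $x$. Define projective right modules
\[
P_m=\bigoplus_J\ \det J\otimes e_J\mathcal A,
\]
where $J$ runs over the $m$-element ideals that contain no weak cover. Define an $\mathcal A$-linear map $d:P_m\to P_{m-1}$ by
\[
d(\omega\otimes a)=\sum_{x\text{ maximal in }J}\iota_x\omega\otimes\langle J\setminus\{x\},J\rangle\,a .
\]

The space $P=\bigoplus_mP_m$ is the direct sum of the $d$-stable subspaces $Pe_Y$, where $Y$ runs over all ideals. We have
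\[
Pe_Y\cong\bigoplus_{J\in Z(Y)}\det J.
\]
On the summand $\det J$, the map $d$ is the sum of $\iota_x$ over those $x\in J$ with $J\setminus\{x\}\in Z(Y)$.

For $Y=\varnothing$, the space $Pe_Y$ is a line in degree $0$. Now let $Y\ne\varnothing$. By Lemmas~\ref{lem.boolean} and~\ref{lem.key}(a), either $Pe_Y=0$, or
\[
Pe_Y\cong\Bigl(\bigwedge\CC^{N(Y)}\Bigr)\wedge\det L,\qquad d=\sum_{x\in N(Y)}\iota_x,\qquad N(Y)\ne\varnothing.
\]
Here $d^2=0$, and left multiplication by any element of $N(Y)$ is a contracting homotopy. So $P$ is a projective resolution of $\CC_\varnothing$. Since $e_J\mathcal A\otimes_{\mathcal A}\CC_B=0$ unless $J=B$, the Tor groups vanish outside degree $n$.

\emph{Step 2: general $K$.} We use induction on $n$, and for fixed $n$ downward induction on $|K|$. Choose $i\in[n-1]\setminus K$. Put $K_1=\{k\in K:k<i\}$ and $K_2=\{k-i:k\in K,\ k>i\}$. Cutting a chain at its member of size $i$ gives an exact sequence of complexes
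\[
0\to C_K(B)\to C_{K\cup\{i\}}(B)\to\bigoplus_{\substack{I\text{ ideal of }B\\ |I|=i}}C_{K_1}(I)\otimes C_{K_2}(B\setminus I)\to0.
\]
By induction and the K\"unneth formula, the middle and right complexes have homology only in degree $|K|+2$. The long exact sequence shows that $C_K(B)$ has no homology in degrees $\le|K|$. It has no terms above degree $|K|+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.class}]
(i)$\Rightarrow$(ii). By Lemma~\ref{lem.key}(b), we may replace $\nu_g$ by $\sigma_g$ in \eqref{eq.fibers}. The product there becomes $(-1)^{c_g(E)}$ if no fiber of $\pi$ contains a weak cover, and $0$ otherwise. The maps that survive are the $g$-fixed $\EE^\vee$-partitions.

(ii)$\Rightarrow$(iii). Average over $G$ as in the proof of Theorem~\ref{thm.all}(b), with only $A=\varnothing$ present.

(iii)$\Rightarrow$(iv). Take the trivial group and $\FF=\EE^\vee$.

(iv)$\Rightarrow$(i). Let the values of $w$ be distinct powers of $2$, so that $\xx_{\pi,w}$ determines $\pi$. Suppose that $S(\Gamma(\EE,w))=\pm\Gamma(\FF,w')$, and compare the monomials with the largest number of distinct variables. Since $\nu=-1$ on singletons, \eqref{eq.fibers} shows that on the left their exponents are the values of $w$. On the right, their exponents are the values of $w'$, with multiplicity. So we may identify the ground set of $\FF$ with $E$ in such a way that $w'=w$.

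By \eqref{eq.fibers}, a map is now an $\FF$-partition if and only if it is weakly decreasing for $<_1$ and $\nu$ is nonzero on all its fibers. The injective maps show that the first order of $\FF$ is $>_1$.

Assume that $\EE$ is not quasispecial. Take $B$ as in Lemma~\ref{lem.bad}, and a weak cover $a\lessdot b$ in $B$. A weakly decreasing map that collapses $B$ is an $\FF$-partition, so $B$ contains no inversion of $\FF$. Hence a weakly decreasing map that collapses $\{a,b\}$ is also an $\FF$-partition. But \eqref{eq.chains} gives $\nu(\{a,b\})=-1+1=0$, a contradiction.

(i)$\Rightarrow$(v). The group $G$ acts on $C_K(B)$ by permuting its basis. By \eqref{eq.h}, the coefficient of $F_K$ in $\Gamma_g(\EE|_B)$ is
\[
\sum_k(-1)^{|K|+1-k}\operatorname{tr}\bigl(g\mid C_K(B)_k\bigr).
\]
By the Hopf trace formula and Lemma~\ref{lem.homology}, this is the trace of $g$ on the homology of $C_K(B)$ in degree $|K|+1$.

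(v)$\Rightarrow$(vi). Take the trivial group.

(vi)$\Rightarrow$(i). Assume that $\EE$ is not quasispecial. Take $B$ as in Lemma~\ref{lem.bad}, let $n=|B|$, and write $\Gamma(\EE|_B)=\sum_Kf_KM_K=\sum_Kh_KF_K$. By \eqref{eq.h} and \eqref{eq.chains},
\[
h_{[n-1]}=\sum_K(-1)^{n-1-|K|}f_K=(-1)^n\nu(B)\ne0.
\]
Sorting the admissible chains whose type contains $1$ by their first step, we also get
\[
h_{[n-1]}+h_{[n-1]\setminus\{1\}}=\sum_{K\ni1}(-1)^{n-1-|K|}f_K=(-1)^{n-1}\sum_{x\text{ minimal in }B}\nu(B\setminus\{x\}).
\]
For each minimal $x$, one of the two weak covers of Lemma~\ref{lem.bad} avoids $x$. So $\nu(B\setminus\{x\})=\sigma(B\setminus\{x\})=0$. Thus $h_{[n-1]}$ and $h_{[n-1]\setminus\{1\}}$ are nonzero and have opposite signs, and $\Gamma(\EE|_B)$ is not $F$-positive.
\end{proof}

\section{Applications: Jochemko's and Whitney's theorems}

The first application removes the tertispecial hypothesis from Grinberg's extension \cite[Corollary 8.1]{Gri} of Jochemko's reciprocity theorem \cite{Joch}.

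\begin{corollary}
Let a finite group $G$ act on a double poset $\EE$. The number of $G$-orbits of $\EE$-partitions with values in $[q]$ is a polynomial $\Omega(q)$. For all integers $q\ge0$,
\[
\Omega(-q)=\sum_{(A,\pi)}(-1)^{|X_A|},
\]
where the sum runs over the orbits of coeven cyclic pairs with $\pi(E)\subseteq[q]$. If $\EE$ is quasispecial, the sum may be restricted to $A=\varnothing$.
\end{corollary}

\begin{proof}
Set $x_1=\cdots=x_q=1$ and all other variables to $0$. If $\alpha$ has $\ell$ parts, then $M_\alpha$ becomes $\binom q\ell$. By \eqref{eq.SM}, $S(M_\alpha)$ becomes $(-1)^\ell\binom{q+\ell-1}{\ell}=\binom{-q}{\ell}$. Now apply Theorems~\ref{thm.all}(b) and~\ref{thm.class}.
\end{proof}

Grinberg \cite[Question 9.1]{Gri} asks whether his antipode formula for $\Gamma(\EE,w)$ and Whitney's broken circuit theorem \cite{Whi} have a common generalization. We give one for graphs.

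Let $\EE$ be a double poset and $(E,Q)$ a simple graph. Let $\Par(\EE,Q)$ be the set of $\EE$-partitions that are proper colorings of this graph. Its enumerator is a generalized chromatic function in the sense of \cite{ALW}. Fix a total order on $R\sqcup Q$, and allow walks to use edges in both directions.

Call $A\subseteq W\sqcup R\sqcup Q$ \emph{totally cyclic} if reachability in $A$ is a symmetric relation. Define $E/A$ and $\Pi_A$ as before, requiring in addition that $\pi$ be constant on each edge in $A$. Say that $A$ \emph{implies} an element $e\in R\sqcup Q$ if one can walk from the tail of $e$ to its head using only weak arcs of $A$ and members of $A\setminus W$ smaller than $e$. If $e$ is an edge, we require such walks in both directions. Call $A$ \emph{unbroken} if it implies no element.

\begin{theorem}\label{thm.nbc}
For every $w:E\to\PP$,
\[
S(\Gamma(\Par(\EE,Q),w))=\sum_{\substack{A\text{ totally cyclic}\\ \text{and unbroken}}}(-1)^{|E/A|+|A\setminus W|}\,\Gamma(\Pi_A,w).
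\]
\end{theorem}

\begin{proof}
For $U\subseteq Q$, let $\vec U$ consist of two opposite new weak arcs for each edge of $U$. Inclusion--exclusion gives
\[
\Gamma(\Par(\EE,Q),w)=\sum_{U\subseteq Q}(-1)^{|U|}\,\Gamma(\Sol(W\sqcup\vec U,R),w).
\]
Apply Proposition~\ref{prop.digraph} to each term. A map in $\Pi_A$ weakly decreases along all weak arcs, so it is constant along those of $\vec U$. Hence $\Pi_A$ is empty unless $\vec U\subseteq A$. This proves the formula with the word ``unbroken'' deleted.

To cancel the other terms, we adapt the involution of Blass and Sagan \cite{BS}. If $A$ is not unbroken, toggle the smallest element $e$ that it implies in or out of $A$. Whether an element $e'\le e$ is implied does not depend on the presence of $e$, so this is an involution.

The toggle preserves $A\cap W$ and the reachability relation. It therefore preserves total cyclicity and $E/A$. It also preserves $\Pi_A$, which consists of the maps that are constant on the components, strictly decrease along $W\setminus A$, and weakly increase along all of $R$. Finally, it reverses the sign.
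\end{proof}

If $Q=\varnothing$ and $\EE$ is tertispecial, only $A=\varnothing$ remains, and we recover \cite[Theorem 4.2]{Gri}. If $(E,<_1)$ is an antichain, the unbroken sets are the edge sets that contain no broken circuit. Take $w=1$, apply $S$, and use $S(M_{(k)})=-M_{(k)}$. We find that the chromatic symmetric function of $(E,Q)$ equals
\[
\sum_{A\text{ unbroken}}(-1)^{|A|}\prod_{C\in E/A}M_{(|C|)}.
\]
This is Stanley's form \cite[Theorem 2.9]{St95} of Whitney's theorem.

\section{A final question}

For a labelled poset, the coefficient of $F_K$ counts the linear extensions with descent set $K$. For a quasispecial double poset, the coefficients are still nonnegative and still add up to the number of linear extensions. Our proof, however, identifies them only as dimensions of homology groups.

\begin{question}
Let $\EE$ be quasispecial. Can one assign a set $K\subseteq[n-1]$ to each linear extension $(e_1,\ldots,e_n)$ of $<_1$, so that $\Par\EE$ is the disjoint union of the sets
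\[
\{\pi:\ \pi(e_1)\le\cdots\le\pi(e_n),\ \text{and }\pi(e_i)<\pi(e_{i+1})\text{ for all }i\in K\}\,?
\]
\end{question}

\begin{thebibliography}{MalReu11}

\bibitem[ABS06]{ABS} M. Aguiar, N. Bergeron, F. Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math. 142 (2006), 1--30.

\bibitem[ALW22]{ALW} F. Aliniaeifard, S. X. Li, S. van Willigenburg, \emph{Generalized chromatic functions}, arXiv:2208.08458.

\bibitem[AwaBer20]{AB} J. Awan, O. Bernardi, \emph{Tutte polynomials for directed graphs}, J. Combin. Theory Ser. B 140 (2020), 192--247; arXiv:1610.01839.

\bibitem[BlaSag86]{BS} A. Blass, B. E. Sagan, \emph{Bijective proofs of two broken circuit theorems}, J. Graph Theory 10 (1986), 15--21.

\bibitem[Ehr96]{Ehr} R. Ehrenborg, \emph{On posets and Hopf algebras}, Adv. Math. 119 (1996), 1--25.

\bibitem[Gri17]{Gri} D. Grinberg, \emph{Double posets and the antipode of QSym}, Electron. J. Combin. 24(2) (2017), P2.22; arXiv:1509.08355.

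\bibitem[Joch14]{Joch} K. Jochemko, \emph{Order polynomials and P\'olya's enumeration theorem}, Electron. J. Combin. 21(2) (2014), P2.52.

\bibitem[LamPyl08]{LP} T. Lam, P. Pylyavskyy, \emph{$P$-partition products and fundamental quasi-symmetric function positivity}, Adv. Appl. Math. 40 (2008), 271--294; arXiv:math/0609249.

\bibitem[MalReu98]{MR98} C. Malvenuto, C. Reutenauer, \emph{Plethysm and conjugation of quasi-symmetric functions}, Discrete Math. 193 (1998), 225--233.

\bibitem[MalReu11]{MR11} C. Malvenuto, C. Reutenauer, \emph{A self paired Hopf algebra on double posets and a Littlewood--Richardson rule}, J. Combin. Theory Ser. A 118 (2011), 1322--1333.

\bibitem[McN06]{McN} P. McNamara, \emph{Cylindric skew Schur functions}, Adv. Math. 205 (2006), 275--312; arXiv:math/0410301.

\bibitem[MilRei05]{MiRe} E. Miller, V. Reiner, \emph{Reciprocal domains and Cohen--Macaulay $d$-complexes in $\mathbb R^d$}, Electron. J. Combin. 11(2) (2005), N1.

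\bibitem[Polo95]{Polo} P. Polo, \emph{On Cohen--Macaulay posets, Koszul algebras and certain modules associated to Schubert varieties}, Bull. London Math. Soc. 27 (1995), 425--434.

\bibitem[Pri70]{Pri} S. B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem[Stan74]{St74} R. P. Stanley, \emph{Combinatorial reciprocity theorems}, Adv. Math. 14 (1974), 194--253.

\bibitem[Stan82]{St82} R. P. Stanley, \emph{Some aspects of groups acting on finite posets}, J. Combin. Theory Ser. A 32 (1982), 132--161.

\bibitem[Stan95]{St95} R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

\bibitem[White21]{Wh21} J. A. White, \emph{The chromatic quasisymmetric class function of a digraph}, arXiv:2106.02665.

\bibitem[White22]{Wh22} J. A. White, \emph{On equivariant flag $f$-vectors for balanced relative simplicial complexes}, arXiv:2210.01102.

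\bibitem[Whit32]{Whi} H. Whitney, \emph{A logical expansion in mathematics}, Bull. Amer. Math. Soc. 38 (1932), 572--579.

\end{thebibliography}
\end{document}
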